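# Nonlinear Langevin approach to generate self-advected synthetic turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Langevin scheme is constructed whose flow carries its own eddies and yet is exactly Gaussian at every instant, with any prescribed energy spectrum, in any dimension $d\ge2$. Its quadratic coupling is explicit and optimal: no incompressible flow with the same one-time statistics has a smaller mean-square acceleration. For Kolmogorov spectra we prove, uniformly in the Reynolds number, the Heisenberg–Yaglom, Landau–Obukhov and Tennekes laws, and Richardson's law on average over octaves of time. We also prove that the first two fail for every flow that is jointly Gaussian in space and time, and hence for every linear Langevin generator with additive Gaussian noise.

## I. Introduction

Random fields with prescribed statistics have long stood in for real turbulence in studies of transport. Martí, Sancho, Sagués and Careta [1] showed how a linear Langevin equation produces a planar Gaussian flow with any chosen spectrum. Related schemes adjust the relaxation time of each mode [2,3], and recent ones use smooth or non-Markovian time correlations [4,5]. Anomalous dissipation has now been proved for rough Ornstein–Uhlenbeck flows [6].

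The price of linearity, acknowledged in [1], is that large eddies move the particles but not the small eddies. This distorts dispersion [3,7,8]. Sweeping has therefore been added to kinematic simulations [9] and to filtered white noise [10]. The most recent model superposes wavelets whose centres follow the coarser velocity [11], and Fefferman and Mayboroda proved Richardson dispersion for a version of it [12]. The Euler nonlinearity itself sweeps correctly, but generically destroys a prescribed Gaussian law [13]. To our knowledge, no scheme has been shown to combine the exact control of [1] with Kolmogorov's Lagrangian scaling, or to be optimal among all generators.

Our aim is to obtain both properties. The velocity $v$ and an auxiliary stirring field $\zeta$ obey

$$
\begin{aligned}
\partial_t v&=N(v)+\nu\nabla^2v+\kappa\sigma\zeta+\sigma(-2\nu\nabla^2)^{1/2}\dot W_1,\\
\partial_t\zeta&=-\Pi(v\cdot\nabla\zeta)-\kappa\sigma^{-1}v-\kappa\zeta+(2\kappa)^{1/2}\dot W_2 .
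\end{aligned}\tag{1}
$$

Here $\dot W_1,\dot W_2$ are independent white noises, and $\Pi$ projects on the solenoidal modes in use. The Fourier multiplier $\sigma$ fixes the spectrum, and the multiplier $\kappa\ge0$ is a stirring rate, as in second-order Lagrangian models [14]. The generator of [1] is the case $d=2$, $N=0$, $\kappa=0$. The essential ingredient is the quadratic coupling $N$, which transports eddies without changing their statistics.

A Gaussian snapshot has neither skewness nor intermittency, so the scheme has no energy cascade. Like the algorithm of [1], it uses finitely many modes in a periodic box. All our estimates are uniform in the box size and the cutoff.

Section II establishes the stationary law and the optimal coupling. Section III gives the Fourier form needed for computation. The motion of passive particles is treated in Sec. IV, and Sec. V contains the conclusions.

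## II. Nonlinear Langevin Approach

In a box of side $L$ write $v(x)=\sum_kv_ke^{ik\cdot x}$. Let $\sigma_k\ge0$ depend only on $|k|$, with $\sigma_0=0$. The finitely many modes with $\sigma_k>0$ are called active. The real solenoidal fields built from them form a space $\mathcal V$, whose scalar product $(a,b)$ is the box average of $a\cdot b$. The operator $\Pi$ is the orthogonal projection on $\mathcal V$.

Put $\xi=\sigma^{-1}v$. Let $\xi_\alpha,\zeta_\alpha$ be coordinates in an orthonormal basis of sine and cosine modes, with wave numbers $k_\alpha$. Under the target law $\mu$ the $\xi_\alpha$ are independent standard normal variables, so that

$$\langle v_kv_k^\dagger\rangle=\sigma_k^2P_k,\qquad P_k=1-kk^T/|k|^2 .$$

The energy spectrum $E(k)\propto k^{d-1}\sigma_k^2$ is thus arbitrary. The components of $v(x)$ are independent, with a common variance $u_0^2$. We also write $\mu$ for the law in which $\zeta$ is an independent copy of $\xi$.

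We call $N:\mathcal V\to\mathcal V$ admissible if it is homogeneous quadratic, commutes with translations and satisfies

$$(\sigma^{-2}v,N(v))=0 .\tag{2}$$

Any admissible coupling preserves $\mu$, by the argument used for absolute equilibria [15]. We give it in the form needed later. View the fields from a fluid particle, and let $r$ be the position of a second particle. The generator of $(r,\xi,\zeta)$ is $\mathcal L=\mathcal A+\mathcal R+\mathcal S$, where

$$
\mathcal R=\sum_\alpha\kappa_\alpha(\zeta_\alpha\partial_{\xi_\alpha}-\xi_\alpha\partial_{\zeta_\alpha}),\qquad
\mathcal S=\sum_\alpha\big[\nu k_\alpha^2(\partial_{\xi_\alpha}^2-\xi_\alpha\partial_{\xi_\alpha})+\kappa_\alpha(\partial_{\zeta_\alpha}^2-\zeta_\alpha\partial_{\zeta_\alpha})\big],
$$

and $\mathcal A$ is the derivative along

$$\dot v=N(v)+v(0)\cdot\nabla v,\qquad\dot\zeta=-\Pi(v\cdot\nabla\zeta)+v(0)\cdot\nabla\zeta,\qquad\dot r=\delta v(r):=v(r)-v(0).$$

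This motion conserves $(\xi,\xi)+(\zeta,\zeta)$, by (2). It also conserves phase-space volume. Indeed, the divergence of $N$ is a translation-invariant linear function of $v$, and so vanishes because there is no mode $k=0$. The term $v(0)\cdot\nabla v$ contributes $v_j(0)\,{\rm tr}\,\partial_j+\nabla\cdot v(0)=0$. The equation for $\zeta$ is linear and antisymmetric, and $\nabla_r\cdot\delta v=0$. The adjoint of $\mathcal L$ with respect to $dr\,d\mu$ is therefore $\mathcal L^*=\mathcal S-\mathcal A-\mathcal R$.

A density $f$ with respect to $dr\,d\mu$ obeys $\partial_tf=\mathcal L^*f$. It follows that $\mu$ is stationary, that $\sup f$ does not increase, and that

$$H(t)+\int_0^tI\,ds\le H(0),\qquad H=\int f\ln f,\qquad I=\sum_\alpha\kappa_\alpha\int\frac{(\partial_{\zeta_\alpha}f)^2}{f}.\tag{3}$$

To justify these statements, multiply $\mathcal A$ by a smooth cutoff function of $(\xi,\xi)+(\zeta,\zeta)$, which keeps it antisymmetric. For smooth data that are bounded below and have bounded derivatives, they follow from the maximum principle and integration by parts. Since $\mathcal L[(\xi,\xi)+(\zeta,\zeta)]$ is bounded above, there is no explosion, and the modified process converges in total variation as the cutoff is removed. Lower semicontinuity of $H$ and $I$ then gives (3) for every bounded initial density.

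Omitting the terms $v(0)\cdot\nabla$ gives stationarity in the fixed frame. From now on the fields start from $\mu$. **At every time the velocity then has exactly the law $\mu$, both in the fixed frame and as seen from a particle.**

One admissible coupling advects the underlying white noise and then filters it, an idea close to [10]:

$$N_0(v)=-\sigma\,\Pi(v\cdot\nabla\xi).\tag{4}$$

To find the best one, start from the Euler term $B(v)=-\Pi(v\cdot\nabla v)$ and define

$$T(v)=(\sigma^{-2}v,B(v)),\qquad\Phi(v)=\int_0^\infty T(e^{-s\sigma^{-2}}v)\,ds,\qquad N_*=B-{\rm grad}\,\Phi,\tag{5}$$

with the gradient taken in $\mathcal V$. Differentiating $\Phi(e^{-s\sigma^{-2}}v)$ at $s=0$ gives $(\sigma^{-2}v,{\rm grad}\,\Phi)=T$. Hence $N_*$ is admissible.

Now consider *any* random flow that has the law $\mu$ at all times and a mean-square time derivative. It need not be Markovian or stationary. Since $\Phi$ is a polynomial and all moments of $v$ are constant, the chain rule holds in the mean:

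$$0=\frac d{dt}\langle\Phi\rangle=\langle({\rm grad}\,\Phi,\partial_tv)\rangle .$$

In particular $\langle({\rm grad}\,\Phi,N_*)\rangle=0$. The acceleration $a=\partial_tv+v\cdot\nabla v$ is therefore a sum of three orthogonal terms,

$$a=(1-\Pi)(v\cdot\nabla v)-{\rm grad}\,\Phi+(\partial_tv-N_*).$$

Averaging over the box and the ensemble,

$$\langle|a|^2\rangle=\langle|(1-\Pi)(v\cdot\nabla v)|^2\rangle+\langle|{\rm grad}\,\Phi|^2\rangle+\langle|\partial_tv-N_*(v)|^2\rangle.\tag{6}$$

The first two terms depend only on $\mu$. **Among all flows with one-time law $\mu$, the mean-square acceleration is smallest if and only if $\partial_tv=N_*(v)$.** This is (1) with $\nu=\kappa=0$.

A viscous term is also a gradient in $\mathcal V$. The same argument thus shows that this flow minimizes the mean square of the Navier–Stokes residual $\partial_tv-B-\nu'\nabla^2v$, for every $\nu'$. The orthogonal decomposition used here is familiar from optimal transport [16]. The result is Gauss's principle of least constraint (see [17] for fluids) with a statistical constraint.

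## III. Simulation Algorithm

For active wave vectors with $k_1+k_2+k_3=0$ and vectors $e_j\perp k_j$, put

$$\beta_1(e_1,e_2,e_3)=i[(k_1\cdot e_2)(e_1\cdot e_3)+(k_1\cdot e_3)(e_1\cdot e_2)],$$

and define $\beta_2,\beta_3$ cyclically. Then $\beta_1+\beta_2+\beta_3=0$, and for $u\in\mathcal V$ we have $(u,B(v))=\frac12\sum\beta_1(u_{k_1},v_{k_2},v_{k_3})$. The integral in (5) divides each triad by $\sum_j\sigma_{k_j}^{-2}$. Symmetrizing and differentiating gives

$$(u,N_*(v))=\frac12\sum(\beta_1-\bar\beta)(u_{k_1},v_{k_2},v_{k_3}),\qquad\bar\beta=\frac{\sum_j\sigma_{k_j}^{-2}\beta_j}{\sum_j\sigma_{k_j}^{-2}}.\tag{7}$$

The optimal rule is thus to subtract from the three Euler coefficients of each triad their inverse-variance weighted mean. By Wick's theorem, the second term of (6) equals $\frac12\sum|\bar\beta|^2\sigma_{k_2}^2\sigma_{k_3}^2$, in the Hilbert–Schmidt norm.

As in [1], the steady state is sampled directly, and the linear part of (1) can be integrated exactly mode by mode. Each triad of (7), together with its conjugate, is admissible by itself. Composing the exact triad flows with the linear step therefore preserves $\mu$ for any time step. On large grids $N_0$ is cheaper, because it needs only one dealiased pseudospectral advection term. Everything in Sec. IV holds for both couplings.

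## IV. Dispersion of passive particles

### A. Kolmogorov spectra

We use units in which the integral wave number and the amplitude of the $k^{-5/3}$ range are of order one. Let $L\ge2\pi$ and

$$\sigma_k=m(|k|)\,s_k,\qquad s_k=L^{-d/2}|k|^{-d/2-1/3},\qquad\kappa_k=\kappa_0|k|^{2/3},\qquad0\le\nu\le k_d^{-4/3}.$$

The profile $m$ is smooth, with $|k^jm^{(j)}(k)|\le C_j$ for all $j\ge0$ and $0\le m\le C_0k$. It satisfies $m\ge1/C_0$ on $[1,k_d]$ and vanishes beyond $2k_d$. The Kármán–Obukhov spectrum of [1] with a smooth cutoff is an example. The Reynolds number ${\rm Re}=k_d^{4/3}$ is assumed large.

Positive constants $c,C$ depend only on $d$, $\kappa_0$ and the $C_j$, and $\asymp$ denotes two-sided bounds with such constants. We write $\|F\|_n=\langle|F|^n\rangle^{1/n}$ and $\|F\|=\|F\|_2$.

The sum of $s_k^2$ over a band $K/2\le|k|\le2K$ is at most $CK^{-2/3}$. For $K_0\le K\le k_d/2$, with $K_0$ a large constant, band sums of $\sigma_k^2$ are also bounded below by comparison with integrals. In particular $u_0\asymp1$ and $\|v(x)-v(y)\|\le C|x-y|^{1/3}$.

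Two standard Gaussian facts will be used [18]. First, $\|F\|_n\le C_n\|F\|$ for vector-valued Gaussian polynomials of degree at most two. Second, if a continuous centred Gaussian field $u$ satisfies $\|u(x)-u(y)\|\le C|x-y|^{1/3}$, then Dudley's bound gives $\|\sup_{|z|\le R}|u(y+z)-u(y)|\|_n\le C_nR^{1/3}$. Summing over the radii $2^jR$ yields, for all $z$,

$$|u(y+z)-u(y)|\le\mathcal M_R\,R^{1/3}(1+|z|/R)^{1/2},\qquad\|\mathcal M_R\|_n\le C_n.\tag{8}$$

Let $y$ be random but independent of $u$, and let $e$ be any random vector. Taking $R=\|e\|$ and using Hölder's inequality,

$$\|u(y+e)-u(y)\|\le C\|e\|^{1/3}.\tag{9}$$

### B. Sweeping of a band of modes

Write $N(v)=\sum_{p,q}N_{pq}e^{i(p+q)\cdot x}$, where $N_{pq}=N_{qp}$ is bilinear in $(\xi_p,\xi_q)$. Bars around such an expression denote its norm as a bilinear map. For $|p|\le|q|$ and $k=p+q\neq0$, both couplings satisfy

$$|N_{pq}|\le C|k|s_ks_p,\tag{10}$$

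$$|2N_{pq}+i(q\cdot v_p)v_q|\le C|p|s_ps_q\qquad\text{if }|p|\le|q|/4.\tag{11}$$

The second bound is the sweeping property. A large eddy translates a small one, with an error of the size of its strain.

For $N_0$ we have $2N_{pq}=-i\sigma_kP_k[(k\cdot v_p)\xi_q+(k\cdot v_q)\xi_p]$, which gives (10). For (11) use $k\cdot v_p=q\cdot v_p$, $k\cdot v_q=p\cdot v_q$ and

$$|\sigma_k-\sigma_q|\le Cs_q|p|/|q|,\qquad|P_k-P_q|\le C|p|/|q|.\tag{12}$$

For $N_*$ take $(k_1,k_2,k_3)=(-k,p,q)$ in (7). Since $|\beta_j|\le C|k_j|$, we get $|N_{pq}|\le C|q|s_qs_p$. This gives (10), because $|k|s_k$ decreases with $|k|$ and $|k|\le2|q|$. The Euler part $-iP_k[(q\cdot v_p)v_q+(p\cdot v_q)v_p]$ satisfies (11) by (12). Eliminating $\beta_3=-\beta_1-\beta_2$,

$$\sigma_q|\bar\beta|\le C\sigma_q\Big(|q|\frac{|\sigma_k^2-\sigma_q^2|}{\sigma_k^2+\sigma_q^2}+|p|\Big)\le C|q||\sigma_k-\sigma_q|+C|p|\sigma_q\le C|p|s_q .$$

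This proves (11) for active $k$. For inactive $k$ we have $N_{pq}=0$, and (11) follows from (12) with $\sigma_k=0$.

Let $g$ be smooth and supported in $1/2\le|k|\le2$. Let $G$ be the filter $g(k/K)$, and put $w=Gv$. The quadratic part of the rate of change of $w$ along a particle is $Z=GN(v)+v\cdot\nabla w$, with coefficients

$$2Z_{pq}=2g(k/K)N_{pq}+ig(q/K)(q\cdot v_p)v_q+ig(p/K)(p\cdot v_q)v_p .$$

For $|p|\le|q|$ these vanish unless $|q|\ge K/4$. There are two cases.

- If $|p|\le K/16$, they vanish unless $|q|\le3K$, and (11) gives $|Z_{pq}|\le C|p|s_ps_q$.
- If $|p|>K/16$, then by (10) each term is at most $CKs_{k'}s_{p'}$. Here $(k',p')$ is $(k,p)$, $(q,p)$ or $(p,q)$ respectively, $k'$ lies in the band, and $|p'|\ge c|q|$.

Summing over bands we obtain, for every $M\ge1$,

$$\sum_{\substack{|p|\le|q|\\ |p|\le K/M\ {\rm or}\ |q|\ge KM}}|Z_{pq}|^2\le CK^{2/3}M^{-2/3}.\tag{13}$$

For $M=1$ all pairs are included. Since $\langle Z\rangle=0$,

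$$\|w\|_n\le C_nK^{-1/3},\qquad\|Z\|_n\le C_nK^{1/3}.\tag{14}$$

The constants in (14) are proportional to the $C^1$ norm of $g$. Replacing $w$ by a spatial derivative therefore costs one factor $K$. Below, $g\ge0$ is radial and $\sum_Kg(k/K)=1$, where $K$ runs over the powers of two.

### C. One-particle statistics

Let $X(t)$ be the particle that starts at the origin, and let $V(t)$ be its velocity. Along it, the band $w$ has drift $Z+\nu\nabla^2w+G\kappa\sigma\zeta$, of norm at most $C_nK^{1/3}$. Its Brownian part has variance at most $Ct(K/k_d)^{4/3}$. Splitting the sum over bands at $K=t^{-3/2}$,

$$\|V(t)-V(0)\|_n\le C_n\sum_{K\le4k_d}\min\big[K^{-1/3},\ tK^{1/3}+t^{1/2}(K/k_d)^{2/3}\big]\le C_nt^{1/2}.\tag{15}$$

The lower bound comes from incompressibility. Take $K_0\le K\le k_d/2$ and put $\theta=\partial_iw_j\,\partial_jw_i$ and $F=-\nabla\theta(0)$. By (14) and the product rule, $\|F\|\le CK^{7/3}$ and $\|\mathcal L^*F\|\le CK^3$.

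The linear terms of $\mathcal LV$ are orthogonal to $F$. The quadratic term $N+v\cdot\nabla v$ has divergence $\partial_iv_j\partial_jv_i$. Homogeneity and Wick's theorem give

$$\langle\mathcal LV\cdot F\rangle=\langle\theta\,\partial_iv_j\partial_jv_i\rangle=2\sum_{p,q}g(p/K)g(q/K)\sigma_p^2\sigma_q^2|P_pq|^2|P_qp|^2\ge cK^{8/3}.\tag{16}$$

The time-reversed process has generator $\mathcal L^*$. Evaluating $F$ and $\mathcal L^*F$ at time zero, we therefore have

$$\langle[V(t)-V(0)]\cdot F\rangle=t\langle\mathcal LV\cdot F\rangle+\int_0^t\langle[V(s)-V(0)]\cdot\mathcal L^*F\rangle\,ds\ge ctK^{8/3}-Ct^{3/2}K^3 .$$

Choose $K=\delta t^{-3/2}$ with $\delta$ a small constant, so that the first term dominates. Dividing by $\|F\|$ and using (15) gives the Landau–Obukhov law [19]. For every $n\ge2$, with constants that also depend on $n$,

$$\langle|V(t)-V(0)|^n\rangle\asymp t^{n/2},\qquad k_d^{-2/3}\le t\le c.\tag{17}$$

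For $\nu=0$ the acceleration $a=\mathcal LV$ exists. Summing the drifts of the bands gives $\|a\|\le Ck_d^{1/3}$, and (16) with $K=k_d/2$ gives the reverse bound. This is the Heisenberg–Yaglom law [19],

$$\langle|a|^2\rangle\asymp{\rm Re}^{1/2}.\tag{18}$$

Consider next a fixed point, with $t\le1$. The field $u=v(X(t)+\cdot\,,t)$ has law $\mu$. Put $U=u(0)=V(t)$. By (15), $-X(t)=-tU+e$ with $\|e\|\le Ct^{3/2}$. Also $v(0,t)-v(0,0)$ differs from $u(-X(t))-u(0)$ by at most $Ct^{1/2}$ in norm.

Let $\rho(y)=u_0^{-2}\langle u(y)U^T\rangle$, and let $U'$ be an independent copy of $U$. The field $u'=u-\rho\,(U-U')$ has law $\mu$ and is independent of $U$. Since $|\rho(y)-1|\le C|y|^{2/3}$, replacing $u$ by $u'$ in the increment costs at most $Ct^{2/3}$. By (9), dropping $e$ then costs at most $Ct^{1/2}$.

What remains is $u'(-tU)-u'(0)$, whose mean square is explicit. For $k_d^{-1}\le t\le c$ we obtain

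$$\langle|v(0,t)-v(0,0)|^2\rangle=\big[1+O(t^{1/6})\big]\,2(d-1)\sum_k\sigma_k^2\big(1-e^{-k^2u_0^2t^2/2}\big)\asymp t^{2/3}.\tag{19}$$

This is the random sweeping formula of Kraichnan and Tennekes [20], including its prefactor. Here it is a consequence of the dynamics.

### D. Jointly Gaussian flows

In this subsection $v$ is any continuous flow that is jointly Gaussian in space and time and has one-time law $\mu$. Its time correlations are arbitrary.

If $\partial_tv$ exists in mean square, it is orthogonal to $v\cdot\nabla v$, because odd moments vanish. Moreover $v(x)$ and $\nabla v(x)$ are independent. Hence

$$\langle|a|^2\rangle\ge u_0^2\langle|\nabla v|^2\rangle\ge c\,{\rm Re}.\tag{20}$$

The failure extends through the inertial range. Put $U=v(0,0)$, $u=v(\cdot,t)$ and $\Sigma=\sup_{s\le t}\|V(s)-V(0)\|$. Then $X(t)=tU+e$ with $\|e\|\le t\Sigma$.

By Gaussian regression, $u=\tilde u+\rho U$ with $\tilde u$ independent of $U$ and $\rho$ a deterministic matrix function. Both terms have smaller mean-square increments than $u$, so $|\rho(x)-\rho(y)|\le C|x-y|^{1/3}$. Applying (9) to $\tilde u$ and Hölder's inequality to $\rho U$,

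$$\|u(tU)-U\|\le\Sigma+C(t\Sigma)^{1/3}.\tag{21}$$

To bound the left side from below, condition on $U$ and on the modes of $u$ with $|k|<K$. Beyond these modes, $U$ adds at most $d$ orthonormal Gaussian variables $\chi_i$. Let $u_>$ be the remaining part of $u$. The conditional variance of $u(y)$ is

$$\|u_>\|^2-\sum_i|h_i(y)|^2,\qquad h_i(y)=\langle u_>(y)\chi_i\rangle .$$

By Bessel's inequality, the integral of $|h_i|^2$ over the box is at most $L^d\max_{|k|\ge K}\sigma_k^2\le CK^{-d-2/3}$. For $t\le1$ the density of $tU$ in the periodic box is at most $Ct^{-d}$. Thus, for $K_0\le K\le k_d/2$,

$$\|u(tU)-U\|^2\ge K^{-2/3}\big[c-C(Kt)^{-d}\big].$$

Take $Kt$ equal to a large constant. Then (21) forces $\Sigma\ge ct^{1/3}$, that is,

$$\sup_{s\le t}\langle|V(s)-V(0)|^2\rangle\ge c\,t^{2/3},\qquad C/k_d\le t\le1.\tag{22}$$

No choice of time correlations can therefore give a jointly Gaussian flow the bound (15) uniformly in Re.

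### E. Pair dispersion

We return to (1) and assume $\kappa_0>0$. The second particle starts uniformly in a ball of radius $r_0\in[C/k_d,1]$ around the first, independently of the flow. Put $t_B=r_0^{2/3}$.

At each time (8) applies to the field seen from the first particle. Integrating $\dot r=\delta v(r)$ gives

$$(1+|r(t)|/R)^{1/2}\le(1+r_0/R)^{1/2}+\tfrac12R^{-2/3}\int_0^t\mathcal M_R\,ds .$$

With $R=t^{3/2}$ we get

$$\langle|r(t)|^2\rangle\le Ct^3,\qquad t\ge t_B.\tag{23}$$

For the lower bound we reduce $r$ to the periodic box, which can only decrease $|r|$. The argument combines the entropy method [21] with correctors of the kind used in hypocoercivity [22] and, for linear flows, in [6]. It shows that a pair can stay close only by producing entropy, and that little entropy is available.

*Entropy budget.* Let $J_j=\int I\,dt$ over the octave $[2^{j-1}t_B,2^jt_B]$. Initially $H=-d\ln r_0+{\rm const}$. By Jensen's inequality, $H$ is at least the corresponding integral for the marginal law of $r$. At fixed second moment a Gaussian minimizes that integral, so $H(t)\ge-\frac d2\ln(C\langle|r(t)|^2\rangle)$. Then (3) and (23) give

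$$\sum_{j=1}^\ell J_j\le C\ell .\tag{24}$$

Fix an octave $[t,2t]$ with $t\le1$, and let $J$ be its production. An overbar denotes the average over the ensemble and this interval. For dyadic $K$ put $\pi_K=\overline{g(Kr)}$ and $\Delta_K=(1+J)/(tK^{2/3})$. We shall prove

$$|\pi_K-2^{-d}\pi_{K/2}|\le C\big[\Delta_K^c+K^{-c}+(K/k_d)^c\big].\tag{25}$$

We may assume that the bracket is small, since otherwise there is nothing to prove.

Measure lengths in units of $K^{-1}$ and times in units of $K^{-2/3}$. This preserves $J$ and the form of $s_k$ and $\kappa_k$, with $L$ now the rescaled side. The interval has length $\Theta=tK^{2/3}$. Let $M\ge2$ be dyadic, with $4M\le\min(K,k_d/K)$. Then $\nu\le M^{-4/3}$, and $m\ge1/C_0$ for wave numbers in $[1/(4M),4M]$.

Two kinds of observable have small averages. Because the fields have law $\mu$ at all times, Itô's formula gives

$$|\overline{\mathcal LF}|\le2\Theta^{-1}\langle\sup\nolimits_r|F|\rangle .\tag{26}$$

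If $F=\sum_\alpha(\zeta_\alpha-\partial_{\zeta_\alpha})F_\alpha$, put $|F|_*^2=\sum_\alpha F_\alpha^2/\kappa_\alpha$. Integration by parts against $f$ and the Schwarz inequality give

$$|\overline F|\le(J/\Theta)^{1/2}\,\big\|\sup\nolimits_r|F|_*\big\| .\tag{27}$$

This covers every $F$ that is linear in $\zeta$.

*First corrector.* The radial function $g(r)-2^{-d}g(r/2)$ has zero integral. It therefore equals $\nabla\cdot b$ for a smooth radial field $b$ supported in $1/2\le|r|\le4$. The left side of (25) is $|\overline{\nabla\cdot b}|$.

Let $w$ be the unit band and $\delta w=w(r)-w(0)$. On this annulus the matrix

$$\mathsf D(r)=\langle\delta v\,\delta w^T\rangle=2\sum_kg(k)\sigma_k^2(1-\cos k\cdot r)P_k$$

is uniformly positive definite and has bounded derivatives. Put $h=\mathsf D^{-1}b$ and $Y=h\cdot\delta w$. At fixed $r$, the $\mu$-mean of $\mathcal AY$ is $\nabla\cdot\langle\delta v\,Y\rangle=\nabla\cdot b$. Hence

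$$\mathcal AY=(\delta v\cdot\nabla h)\cdot\delta w+h\cdot[Z(r)-Z(0)]=\nabla\cdot b+\Xi,\qquad\Xi=\sum\Xi_{\alpha\beta}(r)(\xi_\alpha\xi_\beta-\delta_{\alpha\beta}).$$

Apply (26) to $Y$ and (27) to $\mathcal RY$, and note that $\langle\sup_r|\mathcal SY|\rangle\le C\nu$. This gives

$$|\overline{\nabla\cdot b}+\overline\Xi|\le C(\Delta_K^{1/2}+M^{-4/3}).\tag{28}$$

*Truncation.* Let $\varphi_M(k)$ be the sum of $g(k/K')$ over dyadic $K'\in[1/M,M]$. Define $\Xi^M$ by multiplying $\Xi_{\alpha\beta}$ by $\varphi_M(k_\alpha)\varphi_M(k_\beta)$.

The modes outside $[1/M,M]$ contribute at most $CM^{-2/3}$ to the variance of $\delta v$. Together with (13), this shows that $F=\Xi^{2M}-\Xi^M$ satisfies $\|F\|_n\le C_nM^{-1/3}$ at each $r$. Its wave numbers are at most $4M$, so $\|\nabla_rF\|_n\le C_nM^{2/3}$. Now use the scaled Morrey inequality

$$\sup|F|\le CM^{d/n}\big(\|F\|_{L^n(dr)}+M^{-1}\|\nabla F\|_{L^n(dr)}\big)$$

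with $n=12d$. These bounds hold for all dyadic $M\ge2$, and summing over $M,2M,\dots$ gives

$$\langle\sup\nolimits_r|\Xi-\Xi^M|\rangle\le CM^{-1/4}.\tag{29}$$

*Second corrector.* Put $Y'=\sum\Xi^M_{\alpha\beta}\kappa_\beta^{-1}\xi_\alpha\zeta_\beta$. Then

$$\mathcal LY'+\Xi^M=\sum\Xi^M_{\alpha\beta}\frac{\kappa_\alpha}{\kappa_\beta}(\zeta_\beta-\partial_{\zeta_\beta})\zeta_\alpha+\mathcal SY'+\mathcal AY'.\tag{30}$$

The last two terms are linear in $\zeta$, so (27) applies to the whole right side. It remains to bound the norms by a power of $M$.

By (4) and (7), the Fourier kernel of $Y'$ is $L^{-d}$ times a smooth function of $(p,q,r)$. This function is supported where $|p|,|q|\in[1/(2M),2M]$, and each of its derivatives is bounded by a power of $M$. Fourier inversion gives

$$Y'=\iint_{\mathbb R^{2d}}\tilde\xi(y)\cdot\Lambda(y,y';r)\,\tilde\zeta(y')\,dy\,dy',\qquad|\Lambda|+|\nabla_r\Lambda|\le\frac{CM^C}{(1+|y|+|y'|)^{2d+2}} .$$

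Here $\tilde\xi$ and $\tilde\zeta$ are $\xi$ and $\zeta$ filtered by $L^{-d/2}\varphi_{2M}$. Their $n$-norms, and $|\tilde\zeta(y)|_*$, are at most $C_nM^C$. This bounds $\sup_r|Y'|$. The first two terms on the right of (30) differ only by smooth multipliers and are bounded in the same way.

In $\mathcal AY'$ the derivative falls on one of three factors.

- On $\Lambda$ it produces $\delta v\cdot\nabla_r\Lambda$, which is controlled by (8).
- The field $\tilde\xi$ is a sum of $O(\ln M)$ bands of $v$. For each band, $\mathcal Aw(y)=Z(y)-\delta v(y)\cdot\nabla w(y)$. By (14), $\|\mathcal A\tilde\xi(y)\|_n\le C_nM^C(1+|y|)$.
- For $\tilde\zeta$, put $\Psi_j(k)=k_j\varphi_{2M}(k)e^{ik\cdot y}P_k$. Since $p\cdot v_p=0$,
$$\mathcal A\tilde\zeta(y)=-iL^{-d/2}\sum_{p,q,j}v_p^j\,[\Psi_j(p+q)-\Psi_j(q)]\,\zeta_q .$$

In the last formula the bracket is at most $CM^C(1+|y|)\min(1,|p|)$. For fixed $p$ it vanishes unless $q$ lies in one of two balls of radius $4M$, on which $L^{-d}\sum\kappa_q^{-1}\le CM^d$. Since $\sum_ps_p^2\min(1,|p|^2)\le C$, we obtain $\big\||\mathcal A\tilde\zeta(y)|_*\big\|_n\le C_nM^C(1+|y|)$.

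Equations (26), (27) and (30) now give $|\overline{\Xi^M}|\le CM^C\Delta_K^{1/2}$. With (28) and (29),

$$|\overline{\nabla\cdot b}|\le C\big(M^{-1/4}+M^C\Delta_K^{1/2}\big).$$

Choosing $M$ comparable to the smallest of $K$, $k_d/K$ and a small negative power of $\Delta_K$ proves (25).

*Summation over scales.* Return to the original units. Let $K_1$ be the first power of two above $A[(1+J)/t]^{3/2}$, and let $K_2$ be the first above $2/r_0$. Sum (25) over $K_1\le K\le K_2$. The errors form geometric series, and their total is below $1/4$ when the constant $A$ and the product $r_0k_d$ are large enough.

Since $\sum_K\pi_K\le1$, the averaged probability of $1/K_2\le|r|\le1/K_1$ is at most $2^{-d}+1/4$. (If $K_1>K_2$ the event is empty.) Since $\sup f$ does not increase, the probability of $|r|<1/K_2$ is at most $2^{-d}$. Hence $|r|>1/K_1$ with averaged probability at least $1/4$, and

$$\overline{|r|^2}\ge c\,t^3(1+J)^{-3}.$$

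Let $\Gamma_j$ be the average of the compensated dispersion $\langle|r(t)|^2\rangle/t^3$ over the $j$th octave. The last bound gives $\Gamma_j^{-1/3}\le C(1+J_j)$. By (23) and (24), whenever $2^\ell t_B\le1$,

$$\Gamma_j\le C,\qquad\frac1\ell\sum_{j=1}^\ell\Gamma_j^{-1/3}\le C.\tag{31}$$

The mean of the $\Gamma_j$, which is Richardson's constant as read from a logarithmic plot, thus lies between two positive constants. For any $\delta>0$, all but a fraction $\delta$ of the octaves have $\Gamma_j\ge c\delta^3$. Every octave has $\Gamma_j\ge cj^{-3}$.

### F. Results

The table compares flows with the same one-time law $\mu$. The ranges of $t$ are those stated in the equations cited.

| Quantity | Any jointly Gaussian flow | Scheme (1) |
|---|---|---|
| Acceleration variance | at least $c\,{\rm Re}$, Eq. (20) | $\asymp{\rm Re}^{1/2}$, Eq. (18) |
| Mean-square velocity increment along a particle | reaches $ct^{2/3}$ by time $t$, Eq. (22) | $\asymp t$, Eq. (17) |
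| Mean-square increment at a fixed point | an input | $\asymp t^{2/3}$, Eq. (19) |
| Mean-square pair separation | see [6–8] | $\asymp t^3$ on average over octaves, Eq. (31) |

A single flow, with $\nu=0$, any $\kappa_0>0$ and either coupling, has all four properties. Equations (17) and (19) also hold with $\kappa_0=0$. They are thus obtained by adding just one term to the equation of [1].

## V. Summary and Perspectives

The linear Langevin generator has been extended by a quadratic term that makes the flow carry its own eddies. Exact Gaussian snapshots, free choice of the spectrum and direct sampling of the steady state are all kept. The coupling (7) gives the smallest acceleration and Navier–Stokes residual that any flow with these snapshots can have. For Kolmogorov spectra the scheme obeys the classical Lagrangian and Eulerian laws, two of which no jointly Gaussian generator can satisfy.

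The lower bound in Richardson's law is proved only on average over octaves, and in a given octave it may lose the cube of a logarithm. We have not evaluated the constants, and no simulations are reported. Removing that logarithm and computing the effective diffusivity studied in [1] for the new flow are natural next steps.
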